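\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}
\usepackage[margin=1in]{geometry}
\newcommand\bbox{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand\vare{\varepsilon}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\par\smallskip\noindent}
\newtheorem{thm}{}[section]

\title{Homogeneous submatrices in $0/1$-matrices with an arbitrary forbidden submatrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a $0/1$-matrix $H$. Let $f_H(n)$ be the largest $s\le n$ such that every $n\times n$ $0/1$-matrix containing neither $H$ nor its complement has an all-$0$ or all-$1$ $s\times s$ submatrix. Scott, Seymour and Spirkl proved that $f_H(n)=n^{1-o(1)}$ when $H$ is acyclic.

We remove the hypothesis that $H$ is acyclic. View $H$ and its complement as bipartite graphs, and let $1+\kappa$ be the smaller of their fractional arboricities. We show that
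$$\Omega\big(n^{1/(1+48\kappa)}\big)\le f_H(n)\le O\big(n^{1/(1+\kappa)}\log n\big).$$
Thus, for every $H$, both the exponent and its distance from $1$ are determined up to an absolute constant factor. For $d$-degenerate $H$ we obtain the exponent $1/(d+1)$, and no exponent larger than $1/d$ is valid in general. When $\kappa=0$ the lower bound is linear, as Kor\'andi, Pach and Tomon conjectured.
\end{abstract}

\section{Introduction}

We identify a $0/1$-matrix with an {\em ordered bigraph}: a finite simple graph $G$ with a specified bipartition $(V_1(G),V_2(G))$ and a linear order on each class. The members of $V_1(G)$ are {\em rows}, and those of $V_2(G)$ are {\em columns}. We say $G$ {\em contains} $H$ if the matrix of $H$ is a submatrix of that of $G$; so copies are induced, and respect the sides and the orders. The {\em bicomplement} is obtained by exchanging $0$ and $1$. A pair $(Z_1,Z_2)$ with $Z_i\subseteq V_i(G)$ is {\em anticomplete} if there are no edges between $Z_1$ and $Z_2$, and {\em pure} if it is anticomplete in $G$ or in the bicomplement.

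An {\em $(H,\tau,n)$-bigraph} means an ordered bigraph with $n$ rows, $n$ columns and at most $(1-\tau)n^2$ edges that does not contain $H$. How large an anticomplete pair must it have? Scott, Seymour and Spirkl~\cite{pure7} proved:

\begin{thm}\label{old}
For every ordered forest bigraph $H$ and all $c,\tau>0$, there exists $\vare>0$ such that every $(H,\tau,n)$-bigraph has an anticomplete pair in which one set has size at least $\vare n$ and the other at least $\vare n^{1-c}$.
\end{thm}

Kor\'andi, Pach and Tomon~\cite{kpt} had proved this when $H$ has two rows, and conjectured that both sets can be made linear.

If $H$ has a cycle, a power of $n$ must be lost, but which power? The argument of Erd\H{o}s, Hajnal and Pach~\cite{ehp} gives a pair of size about $n^{1/h}$ when $H$ has $h$ rows (see also~\cite{atw}). This exponent tends to zero as $H$ grows, even if $H$ is just a long cycle.

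The right parameter turns out to be density. Define the {\em excess} of a graph $H$ to be the least $\kappa\ge0$ such that $|E(J)|\le(1+\kappa)(|V(J)|-1)$ for every non-null subgraph $J$. Thus forests have excess zero. If $H$ has an edge, then $1+\kappa$ is its fractional arboricity, and $\kappa/(1+\kappa)$ is its {\em congestion}. For unordered graphs that need not be bipartite, Scott, Seymour and Spirkl~\cite{pure8} showed:

\begin{thm}\label{eight}
If $c>0$ and $H$ is a graph of congestion at most $c/(9+15c)$, then every graph on $n\ge2$ vertices with no induced copy of $H$ or its complement has two disjoint sets of $\Omega(n^{1-c})$ vertices with all or none of the edges between them.
\end{thm}

This does not apply to ordered containment, and it says nothing when the congestion is $1/24$ or more. Our main result covers every ordered bigraph.

\begin{thm}\label{main}
Let $H$ be an ordered bigraph with excess $\kappa$. For all $\tau>0$ there exists $\vare>0$ such that every $(H,\tau,n)$-bigraph has an anticomplete pair $(Z_1,Z_2)$ with
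$$|Z_1|,|Z_2|\ge\vare n^{1/(1+48\kappa)}.$$
\end{thm}

One of a matrix and its complement has at least half its entries zero. So \ref{main}, together with the example \ref{example} below, implies:

\begin{thm}\label{sym}
Let $H$ be an ordered bigraph, and let $\kappa$ be the smaller of the excesses of $H$ and its bicomplement. Then $f_H(n)=\Omega(n^{1/(1+48\kappa)})$ and $f_H(n)=O(n^{1/(1+\kappa)}\log n)$.
\end{thm}

We obtain \ref{main} from three more precise results, for large, small and zero excess. A graph is {\em $d$-degenerate} if its vertices can be listed so that each has at most $d$ earlier neighbours. (This list need not be related to the orders of the bigraph.)

\begin{thm}\label{degen}
Let $H$ be a $d$-degenerate ordered bigraph. For all $\tau>0$ there exists $\vare>0$ such that every $(H,\tau,n)$-bigraph has an anticomplete pair with $|Z_1|,|Z_2|\ge\vare n^{1/(d+1)}$.
\end{thm}

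Say $H$ is {\em $r$-thin} if every non-null subgraph $J$ with minimum degree at least two has a path of $4r$ vertices, all of degree two in $J$.

\begin{thm}\label{thin}
Let $r\ge2$ be an integer, let $H$ be an $r$-thin ordered bigraph, and let $\eta,\tau>0$. For all sufficiently large $n$, every $(H,\tau,n)$-bigraph has an anticomplete pair with $|Z_1|\ge n^{1-\eta}$ and $|Z_2|\ge n^{1-1/r-\eta}$.
\end{thm}

For instance, if $H$ is a cycle of length $g\ge8$, ordered in any way, then
$$n^{1-1/\lfloor g/4\rfloor-o(1)}\le f_H(n)\le n^{1-1/g+o(1)}.$$
The third result is the case $\kappa=0$, which is the conjecture of~\cite{kpt}.

\begin{thm}\label{forest}
Let $H$ be an ordered forest bigraph. For all $\tau>0$ there exists $\vare>0$ such that every $(H,\tau,n)$-bigraph has an anticomplete pair with $|Z_1|,|Z_2|\ge\vare n$.
\end{thm}

\noindent{\bf Proof of \ref{main}, assuming \ref{degen}, \ref{thin} and \ref{forest}.\ \ }
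By \ref{forest} we may assume that $\kappa>0$. If $\kappa>1/23$, then $H$ is $d$-degenerate for some $d<2+2\kappa<48\kappa$, and we apply \ref{degen}. Otherwise let $r=\lfloor(1+\kappa)/(12\kappa)\rfloor\ge2$. We check that $H$ is $r$-thin, by a count taken from~\cite{pure8}.

Let $J$ be a connected subgraph with $e$ edges and minimum degree at least two. Then $e-|V(J)|+1\le e/(12r)$. If $J$ is a cycle, it has length at least $12r$. If not, suppressing its vertices of degree two gives a multigraph with $e'$ edges and at most $2e'/3$ vertices. So $e'/3\le e-|V(J)|<e/(12r)$, and some edge of the multigraph is subdivided at least $4r$ times in $J$. Thus $H$ is $r$-thin.

Now $1/\kappa<12r+11\le35(r-1)$, and so $1-1/r>1/(1+35\kappa)$. Hence \ref{thin} gives the result for large $n$, and small $n$ are covered by reducing $\vare$. This proves \ref{main}.~\bbox

The upper bound is the usual random construction, as in~\cite{kpt,pure7,pure8}.

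\begin{thm}\label{example}
If $H$ and its bicomplement both have excess at least $\kappa>0$, then $f_H(n)=O(n^{1/(1+\kappa)}\log n)$.
\end{thm}
\Proof
In each of $H$ and its bicomplement, choose a subgraph $J$ with $|E(J)|\ge(1+\kappa)(|V(J)|-1)>0$. Take a random bigraph with $2n$ vertices on each side and edge probability $p=cn^{-1/(1+\kappa)}$. If $c>0$ is a small enough constant, the expected number of subgraphs isomorphic to one of the two chosen graphs is at most $n/4$. For $s=\lceil3\log(2n)/p\rceil$, the expected number of pure pairs of two $s$-sets is at most $2(2n)^{2s}e^{-ps^2}=o(1)$. So some outcome has no such pair and at most $n$ such subgraphs. Delete $n$ rows, including one from each of these subgraphs, and any $n$ columns. This proves \ref{example}.~\bbox

Applying \ref{example} to $K_{d,k}$ with $d$ isolated rows added, for large $k$, shows that the exponent in \ref{degen} cannot be raised above $1/d$. We have not been able to decide whether $1/d$ is attainable for $d\ge2$, and we do not determine the exact exponent of $f_H$ when $\kappa>0$.

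After some preliminaries, we prove \ref{degen} in section 3, \ref{thin} in sections 4 and 5, and \ref{forest} in sections 6 and 7. The three proofs are independent. Logarithms are natural.

\section{Reduction to the sparse case}

We write $\Gamma(X)$ for the set of vertices with a neighbour in $X$. A {\em box} is a set $A\times B$, where $A$ is a nonempty set of rows and $B$ a nonempty set of columns. Its {\em density} is the proportion of its pairs that are edges, and a {\em zero box} is one of density zero. Relative to $A\times B$, a box $X\times Y\subseteq A\times B$ has {\em area} $|X||Y|/(|A||B|)$, and it is {\em $(q,w)$-large} if $|X|\ge q|A|$ and $|Y|\ge w|B|$. A box of area at least $a$ is $(a,a)$-large.

The following is theorem 2.3 of~\cite{pure7} (numbered as in the arXiv version).

\begin{thm}\label{sparse}
For every ordered bigraph $H$ and all $\sigma,\tau>0$, there exists $\delta>0$ such that, if $G$ does not contain $H$, then every box of density at most $1-\tau$ includes a $(\delta,\delta)$-large box $X\times Y$ in which each row has at most $\sigma|Y|$ neighbours and each column has at most $\sigma|X|$.
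\end{thm}

A family of sets {\em shatters} $S$ if every subset of $S$ is the intersection of $S$ with a member of the family.

\begin{thm}\label{vc}
For every ordered bigraph $H$ there exists $d$ such that, if $G$ does not contain $H$, then the neighbourhoods of the rows of $G$ shatter no set of $d$ columns.
\end{thm}
\Proof
A shattered $d$-set gives a box of density $1/2$ with $2^d$ rows, one for each subset. By \ref{sparse} with $\sigma=1/4$ and $\tau=1/2$, at least $\delta2^d$ of these rows are adjacent to at most a quarter of some fixed set of at least $\delta d$ columns. Hoeffding's inequality gives $\delta\le e^{-\delta d/8}$, which fails for large $d$. This proves \ref{vc}.~\bbox

\section{The proof of \ref{degen}}

We use the familiar greedy embedding with candidate sets, but let the sets shrink at random, in such a way that the non-edges of $H$ need no attention until the end.

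\bigskip
\noindent{\bf Proof of \ref{degen}.\ \ }
Let $t=|V(H)|$, and let $G$ be an $(H,\tau,n)$-bigraph; we may assume that $n$ is large. Apply \ref{sparse} with $\sigma=1/(4t^38^{2d+2})$. Cut the two sides of the resulting box into nearly equal intervals $I_u\;(u\in V(H))$, arranged as in $H$. Each has size at least $\delta n/(2t)$, and the density between two intervals on opposite sides is at most $2t\sigma$.

Let $s$ be the largest integer with $(8ts)^{d+1}\le\delta n/(2t)$, and let $b=8ts$. It suffices to find an anticomplete pair of two $s$-sets, so suppose there is none.

Independently for each $u$, let $C_u$ be a uniformly random subset of $I_u$ of size $b^{d+1}$. We process the vertices of $H$ in an order in which each has at most $d$ earlier neighbours. Processing $u$ replaces $C_u$ by a singleton subset $\{x_u\}$, and replaces $C_v$, for each later neighbour $v$, by a set of exactly $|C_v|/b$ neighbours of $x_u$ in $C_v$. Thus $|C_v|\ge b$ until $v$ is processed.

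\step{1}{Whatever the current sets are, this can be done randomly so that, whenever a set $C$ is replaced by $C'$, each member of $C$ belongs to $C'$ with probability at most $8|C'|/|C|$.}
Choose $X\subseteq C_u$ of size $2ts$ uniformly at random. For each later neighbour $v$, go through the members of $X$ in turn. Give to each, if possible, $|C_v|/b$ of its neighbours in $C_v$ that have not yet been given away; otherwise say that it {\em fails}. The vertices that fail have at most $|X||C_v|/b=|C_v|/4$ neighbours in $C_v$ altogether. Since $3|C_v|/4\ge s$, fewer than $s$ vertices fail.

Hence at least $ts$ members of $X$ fail for no $v$. Let $x_u$ be a uniformly random one of these, and replace each $C_v$ by the set given to $x_u$. A member of $C_u$ is chosen with probability at most $(2ts/|C_u|)/(ts)=2/|C_u|$. A member of $C_v$ is given to at most one vertex, so it survives with probability at most $1/(ts)=8/b$. This proves (1).

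\bigskip
At the end, $x_ux_v$ is an edge for every $uv\in E(H)$. Now let $u,v$ be a row and a column that are nonadjacent in $H$. Since $H$ is bipartite, no step changes both $C_u$ and $C_v$. At most $2d+2$ steps change one of them, and by (1) each such step multiplies the expected density between them by at most $8$. So $x_u,x_v$ are adjacent with probability at most $2t\sigma8^{2d+2}=1/(2t^2)$. With positive probability we have a copy of $H$, a contradiction. This proves \ref{degen}.~\bbox

\section{Separating the rows}

A difficulty in embedding a bigraph vertex by vertex is that the neighbourhood of one chosen row may be covered by the neighbourhoods of others. The next lemma removes this difficulty in advance, at the cost of a constant factor. (Random sampling is used in a related way by Tomon~\cite{tomon}.) We need the $\vare$-net theorem of Haussler and Welzl~\cite{hw}:

\begin{thm}\label{net}
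For all $d,\beta,\rho>0$ there exists $m_0$ with the following property. Let $\mathcal F$ be a family of subsets of a finite set $U$ that shatters no $d$-set. Then, with probability at least $1-\rho$, a sequence of at least $m_0$ independent uniform samples from $U$ meets every member of $\mathcal F$ of size at least $\beta|U|$.
\end{thm}

\begin{thm}\label{separate}
For every ordered bigraph $H$, integer $h\ge1$ and $\lambda,\beta>0$, there exists $\alpha>0$ with the following property. Let $G$ be an ordered bigraph not containing $H$, with $N$ columns. Suppose that all degrees are at most $\Delta$, where $0<\Delta\le\alpha N$, and all rows have degree at least $\lambda\Delta$. Let $A_1,\ldots,A_h$ be disjoint sets of at least $\lambda N$ rows each. Then there are sets $A_i'\subseteq A_i$ with $|A_i'|\ge\alpha N$, such that rows in different sets $A_i'$ have fewer than $\beta\Delta$ common neighbours.
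\end{thm}
\Proof
Take $\lceil mN/\Delta\rceil$ independent uniform samples from the columns, where $m$ is a large constant. Call a row $x$ {\em typical} if it is adjacent to at most $4m$ samples, and it shares a sample with every row with which it has at least $\beta\Delta$ common neighbours.

The number of samples adjacent to $x$ is binomial, with mean between $\lambda m$ and $2m$. Given their number, they are independent and uniform among the neighbours of $x$. By \ref{vc} and \ref{net}, we may therefore choose $m$, depending only on $H,h,\lambda,\beta$, so that each row is typical with probability at least $1-1/(4h)$.

Choose $x_i\in A_i$ uniformly and independently. For $i\ne j$, the expected number of samples adjacent to both $x_i$ and $x_j$ is at most
$$(2mN/\Delta)\big(\Delta/(\lambda N)\big)^2\le2m\alpha/\lambda^2.$$
So if $\alpha$ is small enough, then with probability at least $1/2$ all the $x_i$ are typical and no two share a sample.

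Colour the samples independently and uniformly with $1,\ldots,h$. Let $A_i'$ be the set of typical rows in $A_i$ whose samples all have colour $i$. Rows in different sets $A_i'$ share no sample, and hence have fewer than $\beta\Delta$ common neighbours. The probability that $x_i\in A_i'$ for all $i$ is at least $h^{-4mh}/2$. Thus in some outcome $\prod_i|A_i'|/|A_i|\ge h^{-4mh}/2$, and it suffices to take $\alpha\le\lambda h^{-4mh}/2$. This proves \ref{separate}.~\bbox

\section{The proof of \ref{thin}}

Step (1) below is a form of the density-minimizing argument of~\cite{pure7}. Cleaning the blocks to make them expand, and building a long path from both ends, are ideas used in~\cite{pure8}. Here, however, each vertex must lie in a prescribed block, and \ref{separate} is what makes that possible.

\bigskip
\noindent{\bf Proof of \ref{thin}.\ \ }
We may assume that $\eta<1/2$ and that $H$ has a row and a column. Let $t=|V(H)|$. Suppose that there are counterexamples $G$ with $n$ arbitrarily large. Asymptotic notation refers to this sequence, and constants do not depend on $n$. Let $s=\lceil n^{1-1/r-\eta}\rceil$ and $K=n^{1/r+\eta/2}$. Thus there is an edge between any set of at least $n^{1-\eta}$ rows and any set of $s$ columns.

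\step{1}{By deleting vertices, we may assume that $G$ has $N\ge n^{1-\eta/3}$ vertices on each side, and that there exists $\Delta=o(N)$ with the following properties. All degrees are at most $\Delta$. For every constant $\gamma>0$ there is a constant $\gamma'>0$ such that, if $X,Y$ are on opposite sides and $|X|,|Y|\ge\gamma N$, then some vertex of $X$ has at least $\gamma'\Delta$ neighbours in $Y$.}
By \ref{sparse}, with $\sigma$ tending to zero slowly, and averaging, there is a square box of side $n_0=n^{1-o(1)}$ and density $o(1)$. Let $L=7/\eta$. Among its square sub-boxes of side $n_1\ge n^{1-\eta}$, choose one minimizing $e/n_1^L$, where $e$ is its number of edges. Its density is $o(1)$, because $L\ge2$. Since $e\ge1$, we have $n_1\ge n_0^{1-2/L}$.

Put $\Delta=2e/n_1$, and keep $N=\lceil n_1/2\rceil$ vertices of degree at most $\Delta$ on each side of this box. By minimality, sets $X,Y$ as in the statement are joined by at least $(\gamma/2)^Le$ edges. This proves (1).

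\step{2}{There are constants $\alpha,\lambda\in(0,1)$, and disjoint sets of rows $A_u\;(u\in V_1(H))$ and of columns $B_v\;(v\in V_2(H))$, ordered as in $H$ and each of size at least $\alpha N$, such that:
\begin{itemize}
\item for every $x\in A_u$, every set $S$ of at most $t$ rows from the other sets $A_{u'}$, and every $v$, the row $x$ has at least $\lambda\Delta$ neighbours in $B_v\setminus\Gamma(S)$;
\item for every set $F$ of at most $\alpha N/2$ rows, all but at most $t|F|/K$ columns of $\bigcup_vB_v$ have a neighbour in $A_u\setminus F$ for every $u$.
\end{itemize}}
Start with intervals of size at least $N/(2t)$. By (1), there is a constant $\lambda>0$ such that at least half the rows of each $A_u$ have at least $4\lambda\Delta$ neighbours in every $B_v$; discard the other rows. By \ref{separate} we may shrink the sets $A_u$ so that rows in different sets have fewer than $\lambda\Delta/t$ common neighbours. All the sets now have size at least $2\alpha N$, for some constant $\alpha>0$.

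Repeat the following operations until neither is possible, or until at least $ts$ columns have been deleted:
\begin{itemize}
\item delete a nonempty set $W$ of at most $s$ columns such that $|\Gamma(W)\cap A_u|<K|W|$ for some $u$;
\item delete a row that has fewer than $2\lambda\Delta$ neighbours in some $B_v$.
\end{itemize}
At most $(t+1)s$ columns are deleted. Each deleted row has at least $2\lambda\Delta$ deleted neighbours, so $O(s)=o(N)$ rows are deleted.

Suppose that at least $ts$ columns are deleted. Then at least $s$ are deleted on account of the same $u$, and they have at most $K(t+1)s=o(N)$ neighbours in what remains of $A_u$. This gives a forbidden anticomplete pair. So at the end neither operation is possible, and the first assertion follows.

For the second, the set $W$ of remaining columns with no neighbour in $A_u\setminus F$ has size less than $s$, since $|A_u\setminus F|\ge\alpha N/2$. Hence $K|W|\le|F|$, and we sum over $u$. This proves (2).

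\bigskip
Taking $F$ to be the neighbourhood of one column shows that $\Delta\ge K/t\ge n^{1/r}$.

A {\em copy} of an induced subgraph $J$ of $H$ will mean a map that sends each row $u$ into $A_u$ and each column $v$ into $B_v$, preserving adjacency and nonadjacency. We prove by induction on $|V(J)|$ that every $J$ has a copy; for $J=H$ this is a contradiction. An isolated vertex can always be added to a copy, since $t\Delta=o(N)$. So assume that $J$ is non-null and has no isolated vertex. A {\em leaf} will mean a row of degree one in $J$.

\step{3}{We may assume that every column of $J$ has at least two neighbours that are not leaves.}
Otherwise some column $v$ has a neighbour $u$ such that all its other neighbours are leaves. Delete $v$ and those other neighbours, and take a copy of the rest. Let $F$ be the set of rows adjacent to a column of this copy; so $|F|\le t\Delta$. By (2), at least $\lambda\Delta$ columns in $B_v$ are adjacent to the image of $u$ and to no other row of the copy. Since $t|F|/K=o(\Delta)$, one of them has a neighbour in every set $A_{u'}\setminus F$, and so the copy extends to $J$. This proves (3).

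\bigskip
Thus deleting the leaves of $J$ gives a graph of minimum degree at least two. Since $H$ is $r$-thin, this graph has a path $v_1u_1v_2\cdots u_{2r-1}v_{2r}$ of vertices of degree two, where the $v_i$ are columns. Let $u_0,u_{2r}$ be the other neighbours of $v_1,v_{2r}$ in this graph; possibly $u_0=u_{2r}$. Obtain $J'$ from $J$ by deleting the path and the leaves adjacent to it, and fix a copy $\phi$ of $J'$.

For $0\le j<r$, a {\em left $j$-arm} is an extension of $\phi$ to a copy that also includes $v_1,u_1,\ldots,v_j,u_j$ and the leaves adjacent to $v_1,\ldots,v_j$. The images of these added vertices are {\em new}. A column of $B_{v_{j+1}}$ {\em continues} the arm if its only neighbour in the extended copy is the image of $u_j$. Right arms are defined in the same way, from the other end of the path.

Let $\delta=\alpha\lambda/(52t)$ and $m_j=\lceil(\delta N/\Delta)^{j/(r-1)}\rceil$ for $0\le j<r$. Then $m_j\Delta\le2\delta N$, and
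$$m_{j+1}/m_j\le2n^{1/r}=o(K).$$
A left or right {\em $j$-fan} consists of at most $m_j$ such $j$-arms, together with a {\em reservoir} of at least $\lambda m_j\Delta/4$ columns, each of which continues one of the arms. The fan is {\em rich} if its reservoir has size at least $\lambda m_j\Delta/2$. A left fan and a right fan are {\em compatible} if no new row of either is adjacent to a new column of the other, or to a member of the other's reservoir.

\step{4}{Let $j<r-1$, and suppose that a $j$-fan is compatible with a rich $j'$-fan from the other end, where $j'\le j+1$. Then we can replace the first by a rich $(j+1)$-fan, and delete at most half the reservoir of the second, so that they remain compatible.}
Let $R,R'$ be the two reservoirs, and $m=m_{j+1}$. Let $U$ be the set of vertices used by $\phi$ and the arms of the two given fans; so $|U|\le3tm$. We choose $m$ extended arms in turn, with disjoint sets $P_1,\ldots,P_m$ of columns continuing them.

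At stage $i$, let $Y$ be the set of columns in $\Gamma(U)\cup P_1\cup\cdots\cup P_{i-1}$; so $|Y|\le4tm\Delta$. Let $F$ be the set of rows that have a neighbour in $U$, or at least $\lambda\Delta/2$ neighbours in $Y$, or more than $|R'|/(2tm)$ neighbours in $R'$. Counting edges gives
$$|F|\le3tm\Delta+8tm\Delta/\lambda+2tm\Delta\le13tm\Delta/\lambda\le\alpha N/2.$$
Since $t|F|/K=o(m_j\Delta)$, by (2) some $y\in R$ has a neighbour in every set $A_u\setminus F$. Add $y$, and such neighbours for the next row of the path and for the leaves, to an arm that $y$ continues. This gives a $(j+1)$-arm. By (2) at least $\lambda\Delta$ columns continue it. Let $P_i$ consist of those not in $Y$; then $\lambda\Delta/2\le|P_i|\le\Delta$.

Take $P_1\cup\cdots\cup P_m$ as the new reservoir. We have added at most $tm$ rows, and they have at most $|R'|/2$ neighbours in $R'$; delete these from $R'$. The added rows have no neighbours in $U$, the added columns lie in $R$, and the new reservoir avoids $\Gamma(U)$. So the fans are compatible. This proves (4).

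\bigskip
By (2) there are rich $0$-fans at both ends, and they are trivially compatible. Applying (4) to the two ends alternately, we obtain compatible $(r-1)$-fans. Their reservoirs, $R$ on the left and $R'$ on the right, have size $\Omega(N)$. Let $A_u'$ be the set of rows in $A_u$ adjacent to no column used by $\phi$ or by an arm of either fan. Then $|A_u'|\ge\alpha N-6t\delta N\ge\alpha N/2$. It remains to join the two ends.

\step{5}{Let $X,Y$ be sets of size $\Omega(N)$ on opposite sides, and let $\zeta>0$ be a constant. Then some $X'\subseteq X$ satisfies $|\Gamma(X')|\le\zeta N$ and $|\Gamma(X')\cap Y|=\Omega(N)$.}
We may assume that $\zeta N\le|Y|/2$. By (1) we can choose $\lfloor\zeta N/\Delta\rfloor$ vertices of $X$ in turn, each with $\Omega(\Delta)$ neighbours in $Y$ that are not adjacent to earlier choices. This proves (5).

\bigskip
For each leaf $u$ adjacent to $v_r$ in turn, use (5) to choose $X_u\subseteq A_u'$ with $|\Gamma(X_u)|\le|R'|/(2t)$ and $|\Gamma(X_u)\cap R|=\Omega(N)$, and replace $R$ by this intersection. Then choose $W\subseteq R$ with $|\Gamma(W)|\le\alpha N/4$ and $|\Gamma(W)\cap A_{u_r}'|=\Omega(N)$.

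The set $R'\setminus\bigcup_u\Gamma(X_u)$ has more than $ts$ members, and fewer than $s$ columns are anticomplete to any given set of $\Omega(N)$ rows. So some $y'$ in this set has a neighbour $x\in\Gamma(W)\cap A_{u_r}'$, and also a neighbour in $A_u'\setminus\Gamma(W)$ for each leaf $u$ adjacent to $v_{r+1}$. Let $y\in W$ be adjacent to $x$; then $y$ has a neighbour in each $X_u$.

Map $v_r,u_r,v_{r+1}$ to $y,x,y'$, and map the adjacent leaves to the neighbours just found. Add a left arm continued by $y$ and a right arm continued by $y'$. The leaves chosen for each of $y,y'$ are nonadjacent to the other. All remaining unwanted edges are excluded by compatibility and the definition of the sets $A_u'$. Thus we have a copy of $J$. This proves \ref{thin}.~\bbox

\section{Tilings}

For \ref{forest} we cannot afford the loss in step (1) of the last proof. Instead we partition the rows, and measure the degree of a column by the number of parts that it meets. The loss will then be a small power of the number of parts.

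Every ordered forest bigraph is contained in an ordered tree bigraph with at least two vertices. So in this section and the next, we fix such a tree $T$, with $h$ rows and $k$ columns. All constants may depend on $T$.

Let $A\times B$ be a box and $\mathcal P$ a partition of $A$. For $X\subseteq A$ and $y\in B$, let $d(y,X)$ be the number of parts that contain a neighbour of $y$ in $X$. Let $D(X,Y)=\max_{y\in Y}d(y,X)$. A pair $(x,y)\in A\times B$ is {\em clear} if $y$ has no neighbour in the part containing $x$.

\begin{thm}\label{embed}
For every $\tau>0$ and every function $\lambda:(0,1]\to(0,1]$, there exists $D_0\ge1$ such that the following conditions, where $D=D(A,B)$, imply that $G$ contains $T$:
\begin{itemize}
\item $D\ge D_0$, and at least $\tau|A||B|$ pairs are clear;
\item $1+D(X,Y)\ge\lambda(\gamma)(1+D)$ whenever $1/D_0\le\gamma\le1$ and $X\times Y$ is $(\gamma,\gamma)$-large in $A\times B$.
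\end{itemize}
\end{thm}
\Proof
Suppose not, and take a sequence of counterexamples with $D_0\to\infty$. For each constant $\gamma\in(0,1]$, the following holds eventually.

\step{1}{If $X\subseteq A$ and $|X|\ge\gamma|A|$, then fewer than $\gamma|B|$ columns $y\in B$ have $d(y,X)<\lambda(\gamma)D/2$.}
This is immediate from the second condition. Note that $|A|\ge D\to\infty$. Also $|B|\to\infty$, by (1), because some column has at least $\tau|A|$ non-neighbours.

\bigskip
For $X\subseteq A$, $Y\subseteq B$ and $\rho>0$, a {\em $\rho$-flow} on $(X,Y)$ is an assignment of nonnegative real weights to the edges between $X$ and $Y$, with maximum total weight subject to:
\begin{itemize}
\item each row carries weight at most $\rho D|B|/|A|$;
\item for all $y\in Y$ and $P\in\mathcal P$, the weight between $y$ and $P$ is at most $1$.
\end{itemize}
A row, or a pair $(y,P)$, is {\em full} if its bound is attained. By maximality, if $x\in X\cap P$ is not full and $y\in Y$ is adjacent to $x$, then $(y,P)$ is full.

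\step{2}{In a $\rho$-flow, at most $|A|/\rho$ rows are full. If $\gamma$ is a constant, $|Y|\ge2\gamma|B|$ and $\rho=\gamma\lambda(\gamma)/2$, then in a $\rho$-flow on $(A,Y)$ fewer than $\gamma|A|$ rows are not full.}
The total weight is at most $D|B|$, which gives the first claim. If the second fails, apply (1) to the set of rows that are not full. More than $\gamma|B|$ columns then carry weight at least $\lambda(\gamma)D/2$ each. So the total weight exceeds $\rho D|B|$, which is impossible. This proves (2).

\bigskip
By convexity, for at least $\tau^{hk}|A|^h|B|^k$ tuples in $A^h\times B^k$, all $hk$ row--column pairs are clear. Cut $A$ and $B$ into a large constant number of nearly equal intervals. At least half of these tuples have their entries in distinct intervals. Hence there are a constant $c>0$ and distinct intervals $A_u\;(u\in V_1(T))$ and $B_v\;(v\in V_2(T))$, named in the order of $T$, with at least $2c|A|^h|B|^k$ transversals in which all pairs are clear. Consequently there is a set $\mathcal Y\subseteq\prod_vB_v$ of size at least $c|B|^k$ such that, for each $(y_v)\in\mathcal Y$ and each $u$, at least $c|A|$ rows of $A_u$ form a clear pair with every $y_v$.

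Root $T$ at a column. For each $u\in V_1(T)$, fix a $(2/c)$-flow $\phi_u$ on $(A_u,B)$. Form $\mathcal P_u\subseteq\mathcal P$ by taking each part with probability $1/D$, all choices being independent, and let $X_u=A_u\cap\bigcup\mathcal P_u$. For $v\in V_2(T)$, let $Y_v$ be the set of $y\in B_v$ such that:
\begin{itemize}
\item $y$ has no neighbour in $X_u$, for each $u$ nonadjacent to $v$ in $T$;
\item for each child $u$ of $v$, there exists $P\in\mathcal P_u$ such that $(y,P)$ is full in $\phi_u$.
\end{itemize}
Observe that $Y_v$ is independent of $\mathcal P_u$ when $u$ is the parent of $v$.

\step{3}{For some constant $c'>0$, the event $\mathcal E$ that $|Y_v|\ge c'|B|$ for all $v$ has probability at least $c'$.}
Let $\gamma=c/(2h)$. For a tuple $(y_v)$, and a row $u$ of $T$ with parent $p$, let $S_u$ be the set of rows of $A_u$ that are not full in $\phi_u$ and form a clear pair with $y_v$ for all $v\ne p$. This set does not depend on $y_p$. For tuples in $\mathcal Y$ it has size at least $c|A|/2$, by (2). So by (1), for at least $c|B|^k/2$ tuples in $\mathcal Y$, we have $d(y_p,S_u)\ge\lambda(\gamma)D/2$ for every $u$ and its parent $p$.

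Fix such a tuple. Each part $P$ counted by $d(y_p,S_u)$ has $(y_p,P)$ full, and contains no neighbour of any $y_v$ with $v\ne p$. With probability at least $(1-e^{-\lambda(\gamma)/2})4^{-k}$, the set $\mathcal P_u$ includes one of these parts, and none of the at most $kD$ parts that contain a neighbour of some $y_v$ with $v\ne p$. If this happens for every $u$, then $y_v\in Y_v$ for every $v$. Hence $\prod_v(|Y_v|/|B|)$, which is at most $1$, has expectation at least some constant $2c'>0$. This proves (3).

\bigskip
Working from the leaves of $T$ towards the root, call a member of $X_u$ {\em good} if it has a good neighbour in $Y_v$ for each child $v$ of $u$. Define good members of $Y_v$ similarly, and call the other members {\em bad}. A good member of the root set would give a copy of $T$, which is induced by the first condition on the sets $Y_v$. So there is none.

Let $a_u|A|/D$ and $b_v|B|$ be the expected numbers of bad members of $X_u$ and $Y_v$, where both numbers are counted as zero when $\mathcal E$ fails.

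\step{4}{All the numbers $a_u$ and $b_v$ tend to zero.}
We use induction from the leaves. Suppose that $u$ is a child of $v$, and $y\in Y_v$ has no good neighbour in $X_u$. Then $\phi_u$ has weight at least $1$ between $y$ and the bad members of $X_u$. Therefore $b_v\le(2/c)\sum_ua_u$, summed over the children of $v$.

Now let $v$ be a child of $u$. Fix a constant $\gamma\le c'/2$, put $\rho=\gamma\lambda(\gamma)/2$, and choose a $\rho$-flow on $(A,Y_v)$ by a rule depending only on $Y_v$. This flow is independent of $\mathcal P_u$. So by (2), the rows that are not full contribute at most $\gamma$ to $a_u$.

A full row of $X_u$ with no good neighbour in $Y_v$ sends weight $\rho D|B|/|A|$ to bad members of $Y_v$. A column $y$ receives weight at most $\xi_y$ from $X_u$, where $\xi_y$ is the number of parts in $\mathcal P_u$ containing a neighbour of $y$. Since $\xi_y$ is binomial with mean at most $1$, we have $\mathbb E\xi_y^2\le2$. By the Cauchy--Schwarz inequality, the expected weight from $X_u$ to bad members of $Y_v$, counted only on $\mathcal E$, is at most $\sqrt{2b_v}\,|B|$. Hence
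$$a_u\le\sum_v\big(\gamma+\sqrt{2b_v}/\rho\big),$$
summed over the children of $u$. Thus $\limsup a_u\le k\gamma$, and $\gamma$ can be arbitrarily small. This proves (4).

\bigskip
But for the root $v$, (3) gives $b_v\ge c'^2$, a contradiction. This proves \ref{embed}.~\bbox

A {\em tiling} of a box is a partition of it into boxes.

\begin{thm}\label{tile}
For all $\tau,\theta>0$ there exists $C$ with the following property. Suppose that $G$ does not contain $T$, that $A\times B$ is a box, and that $\mathcal P$ is a partition of $A$ into at most $M$ parts. Then $A\times B$ has a tiling by at most $CM^\theta$ boxes, whose zero boxes contain all but at most $\tau|A||B|$ of the clear pairs.
\end{thm}
\Proof
Let $L=6/(\tau\theta)$ and $a=(M+1)^{-\theta/2}$. Take $D_0$ from \ref{embed}, applied with $\tau/3$ and $\lambda(\gamma)=\exp(-(2L+1)/\gamma^2)$. For a box $R=X\times Y$, write $\mu(R)$ for its area and $D(R)$ for $D(X,Y)$. Give each tiling the potential
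$$\sum_R\mu(R)\Big(\log(1+D(R))+L\log\frac1{\mu(R)}\Big).$$
This is nonnegative, and is at most $\log(M+1)$ for the tiling with one box, from which we start.

Suppose that a member $R=A'\times B'$ has $\mu(R)\ge a$ and $D(R)\ge D_0$, and that at least a fraction $\tau/3$ of its pairs are clear. Apply \ref{embed} to $R$, with the partition restricted to $A'$. For some $\gamma$ there is a box $X\times Y$ that is $(\gamma,\gamma)$-large in $R$ and has $1+D(X,Y)<\lambda(\gamma)(1+D(R))$. Replace $R$ by the nonempty sets among
$$X\times Y,\qquad X\times(B'\setminus Y),\qquad(A'\setminus X)\times B'.$$
The first part of the potential falls by at least $(2L+1)\mu(R)$, and the second rises by at most $L\mu(R)\log3$. So the potential falls by at least $a$. The process therefore stops, with at most $1+2\log(M+1)/a=O(M^\theta)$ boxes.

At that point the boxes of area less than $a$ have total area at most $\log(M+1)/(L\log(1/a))=\tau/3$. Those in which less than a fraction $\tau/3$ of the pairs are clear contain at most $\tau|A||B|/3$ clear pairs.

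Every other member $A'\times B'$ has $D(A',B')<D_0$. For each of these, colour the parts of $\mathcal P$ randomly with $\lceil3D_0/\tau\rceil$ colours. For each colour class $X\subseteq A'$, split $X\times B'$ into $X\times(B'\cap\Gamma(X))$ and $X\times(B'\setminus\Gamma(X))$. A clear pair lies in a box of the first kind with probability at most $\tau/3$, so some choice of colourings gives the required tiling. This proves \ref{tile}.~\bbox

\section{The proof of \ref{forest}}

We have just turned a partition into a tiling. The next lemma goes in the other direction; its proof is a form of dependent random choice (see~\cite{drc}).

\begin{thm}\label{partition}
For all $\beta>0$ there exists $\eta>0$ with the following property. Suppose that $G$ does not contain $T$, and that $A\times B$ includes disjoint $(q,w)$-large zero boxes of total area at least $\beta$, where $q,w>0$. Then there exist $Q\subseteq A$ with $|Q|\ge\eta q^{2k}|A|$, and a partition of $B$ into at most $2/w$ parts, such that for at least $\eta|Q||B|$ pairs $(x,y)\in Q\times B$, the row $x$ has no neighbour in the part containing $y$.
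\end{thm}
\Proof
Call the given zero boxes $Z\times W$ {\em tiles}. The sum of $|W|$ over all tiles is at most $|B|/q$. The tiles that use a given row have disjoint column sets, so there are at most $1/w$ of them.

Let $\zeta=(\beta q)^k$. If $\zeta|A|<8h$, take $Q$ to be a single row whose tiles use at least $\beta|B|$ columns, and partition $B$ into their column sets and the remainder. So we may assume that $\zeta|A|\ge8h$. Cut $A$ into at most $17h/\zeta$ intervals, each of size at most $\zeta|A|/(8h)$.

Choose $(x,y_1,\ldots,y_k)$ uniformly from the tuples in which each $(x,y_i)$ lies in a tile, say $Z_i\times W_i$. By convexity there are at least $\beta^k|A||B|^k$ such tuples. A given row and a given sequence of tiles occur with probability at most $\prod_i|W_i|/(\beta^k|A||B|^k)$. Summing over the sequences, we obtain:

\step{1}{If at most $\alpha|A|$ rows are marked for each sequence of tiles, then $x$ is marked with probability at most $\alpha/\zeta$.}
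For $S\subseteq\{1,\ldots,k\}$, let $Q_S=I\cap\bigcap_{i\in S}Z_i$, where $I$ is the interval containing $x$. Let $\gamma=1/(2hk)$. Let $\mathcal L$ be the event that, for some $S$ and some $j\notin S$, the box $Q_S\times W_j$ includes a zero box that is $(\gamma,\gamma)$-large in it.

\step{2}{$\mathcal L$ has probability at least $1/4$.}
Suppose not. Given the tiles, $x$ is uniform in $Z^*=Z_1\cap\cdots\cap Z_k$. By (1), $|Z^*|<\zeta|A|/4$ with probability at most $1/4$. So there is a sequence of tiles such that $|Z^*|\ge\zeta|A|/4$, and $\mathcal L$ fails for at least half the rows $x\in Z^*$. These rows meet at least $h$ intervals. Name $h$ of them $I_u\;(u\in V_1(T))$, in order.

The $k$ tiles are distinct, since otherwise $\mathcal L$ holds; and so the sets $W_i$ are disjoint. Scan the columns in order until, for some $i$, we have passed $\lceil|W_i|/k\rceil$ members of $W_i$. Call these $Y_i$, discard $W_i$, and continue, restarting the counts. In each round every other $W_j$ loses fewer than $|W_j|/k$ members. So we obtain sets $Y_i\subseteq W_i$ for all $i$, with $|Y_i|\ge|W_i|/k$, lying in disjoint intervals. Re-index the tiles by $V_2(T)$, in the order of these intervals.

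For $u\in V_1(T)$, let $X_u$ be the intersection of $I_u$ with the sets $Z_v$ for all $v$ nonadjacent to $u$. If $uv\notin E(T)$, then $X_u,Y_v$ are anticomplete. If $uv\in E(T)$, then $X_u\times W_v$ includes no $(\gamma,\gamma)$-large zero box, because $\mathcal L$ fails.

Root $T$, and define good members of these sets as in the proof of \ref{embed}. Inductively, at least half of each set is good. Indeed, each child of $u$ spoils fewer than $\gamma|X_u|$ members of $X_u$, and each child of $v$ spoils fewer than $\gamma|W_v|\le|Y_v|/(2h)$ members of $Y_v$. Hence $G$ contains $T$, a contradiction. This proves (2).

\bigskip
By (1), the probability that $|Q_{\{1,\ldots,k\}}|<\zeta^2|A|/(136h)$ is at most $1/8$. So with probability at least $1/8$, the event $\mathcal L$ holds for some $S,j$ with $|Q_S|\ge\zeta^2|A|/(136h)$. We can therefore fix $S$, $j$, $x$ and $y_i\;(i\ne j)$ so that this happens for at least $c|B|$ values of $y_j$, where $c=\beta^k/(8k2^k)$.

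The set $Q=Q_S$ is now fixed, since $j\notin S$. The sets $W_j$ arising from these values of $y_j$ are pairwise equal or disjoint, and their union has size at least $c|B|$. In each of them, choose a subset of at least a fraction $\gamma$ that is anticomplete to at least $\gamma|Q|$ rows of $Q$. Partition $B$ into these subsets and the remainder. There are at most $1/w+1$ parts, and at least $c\gamma^2|Q||B|$ pairs as required. This proves \ref{partition}.~\bbox

Together, \ref{tile} and \ref{partition} let us widen zero boxes greatly, while making them shorter by a bounded power. Doing this once on each side improves both dimensions.

\bigskip
\noindent{\bf Proof of \ref{forest}.\ \ }
Let $T$ contain $H$, and let $G$ be an $(H,\tau,n)$-bigraph. Call a box {\em light} if its density is at most $1/2$, and {\em usable} if its density is at most $7/8$. Let $N$ be the least positive integer such that every light box of $G$ has a tiling by at most $N$ boxes, in which the zero boxes have total area at least $1/4$. (It exists, since we may tile by single pairs.) We will bound $N$ in terms of $T$. That suffices: by \ref{sparse}, $G$ has a light box with sides $\Omega(n)$, and this includes a zero box of area at least $1/(4N)$.

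Say $(q,w,\beta)$ is {\em feasible} if every light box includes disjoint $(q,w)$-large zero boxes of total area at least $\beta$. Discarding boxes of area less than $1/(8N)$ shows that $(1/(8N),1/(8N),1/8)$ is feasible.

\step{1}{For all $\beta>0$ there exists $\beta'>0$, and for all $\theta>0$ there then exists $c>0$, both independent of $G$, with the following property. Let $(q,w,\beta)$ be feasible, and put $q'=cq^{2k}w^\theta$ and $w'=cw^\theta$. Then every usable box has a tiling by at most $1/q'$ boxes, in which the $(q',w')$-large zero boxes have total area at least $\beta'$. In particular, $(q',w',\beta')$ is feasible.}
By \ref{sparse}, a usable box includes a $(\delta,\delta)$-large box $A\times B$ in which each row has at most $|B|/2$ neighbours. Thus $X\times B$ is light for every nonempty $X\subseteq A$. Apply \ref{partition} repeatedly to the rows not yet chosen, until at least half of $A$ is used. We obtain disjoint sets $Q\subseteq A$, each of size at least $\eta q^{2k}|A|/2$, and each with its own partition of $B$.

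Apply \ref{tile} to each $Q\times B$, with rows and columns exchanged and with $\tau=\eta/2$. This gives a tiling of $Q\times B$ by at most $C'w^{-\theta}$ boxes, where $C'$ depends on $\beta$ and $\theta$, whose zero boxes have total area at least $\eta/2$. Those of area at least $\eta w^\theta/(4C')$ have total area at least $\eta/4$.

The rest of the original box can be tiled by at most two boxes. So we may take $\beta'=\delta^2\eta/8$ and $c$ sufficiently small. This proves (1).

\bigskip
Let $0<\theta\le1$. By (1), some triple $(q',w',\beta')$ is feasible with $q'=\Omega(N^{-2k-1})$ and $w'=\Omega(N^{-\theta})$. Apply (1) again to this triple, with rows and columns exchanged. We deduce that every usable box has a tiling by at most
$$O\big(w'^{-2h}q'^{-\theta}\big)\le CN^{(2h+2k+1)\theta}$$
boxes, whose zero boxes have total area at least $\beta''$. Here $C\ge1$ depends only on $T$ and $\theta$, and $\beta''>0$ depends only on $T$.

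Now take any light box, and start with the tiling by one box. In each of $j=\lceil2/\beta''\rceil$ rounds, tile in this way every usable member that is not a zero box. Suppose that the zero boxes have total area less than $1/4$ at the start of a round. Then more than a quarter of all pairs are non-edges outside the zero boxes, and at most an eighth of all pairs are non-edges in unusable members. So the members that we tile have total area at least $1/8$, and the round adds at least $\beta''/8$ to the area of the zero boxes.

After $j$ rounds that area is therefore at least $1/4$. From the minimality of $N$,
$$N\le\big(CN^{(2h+2k+1)\theta}\big)^j.$$
Since $j$ does not depend on $\theta$, we may take $\theta=1/(2j(2h+2k+1))$, and then $N\le C^{2j}$. This proves \ref{forest}, and completes the proof of \ref{main}.~\bbox

\begin{thebibliography}{9}
\bibitem{atw} M. Axenovich, C. Tompkins and L. Weber, ``Large homogeneous subgraphs in bipartite graphs with forbidden induced subgraphs'', arXiv:1903.09725.
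\bibitem{ehp} P. Erd\H{o}s, A. Hajnal and J. Pach, ``A Ramsey-type theorem for bipartite graphs'', {\em Geombinatorics} {\bf 10} (2000), 64--68.
\bibitem{drc} J. Fox and B. Sudakov, ``Dependent random choice'', {\em Random Structures Algorithms} {\bf 38} (2011), 68--99.
\bibitem{hw} D. Haussler and E. Welzl, ``$\vare$-nets and simplex range queries'', {\em Discrete Comput. Geom.} {\bf 2} (1987), 127--151.
\bibitem{kpt} D. Kor\'andi, J. Pach and I. Tomon, ``Large homogeneous submatrices'', {\em SIAM J. Discrete Math.} {\bf 34} (2020), 2532--2552.
\bibitem{pure7} A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. VII. Homogeneous submatrices in $0/1$-matrices with a forbidden submatrix'', {\em J. Combin. Theory Ser. B} {\bf 161} (2023), 437--464; arXiv:2101.03537.
\bibitem{pure8} A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. VIII. Excluding a sparse graph'', arXiv:2201.04062.
\bibitem{tomon} I. Tomon, ``Independent sets in degree-bounded graphs'', arXiv:2611.41156.
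\end{thebibliography}

\end{document}
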